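\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[A Two-Particle Proof of Partition-Function Estimates]
{A Two-Particle Proof of the Uniform Partition-Function Estimates
for Coulomb Modulated Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Wang and Zhao on the
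centered partition function of logarithmic, Riesz, and Bessel--Riesz
interactions with exponent \(0\le s<d/2\).  The bound is uniform in the number
of particles, holds at every temperature, and has the sharp order for both
small and large inverse temperature.  We differentiate in the inverse
temperature and condition on all particles but two.  Positive
semidefiniteness gives the leading term a favorable sign, and what remains is
controlled by the \(L^2\) norm of the kernel.  Neither a cluster expansion nor
an inequality for \(U\)-statistics is needed.  For the logarithmic kernel, the
tail hypothesis on the reference density is relaxed to one moment of
arbitrarily small positive order.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the mean-field contribution is subtracted from the energy of \(N\)
independent particles, what is left fluctuates at order one.  Exponential
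moments of this remainder measure the distance between an interacting Gibbs
law and a product law, and they enter entropy methods for propagation of
chaos.  Wang and Zhao \cite{WZ} bounded these moments, uniformly in \(N\) and
at all temperatures, for repulsive Coulomb--Riesz interactions that are
locally square integrable.  The purpose of this article is to derive their
theorem from a computation involving only two particles.

Let \(X_1,\ldots,X_N\), \(N\ge2\), be independent points of \(\R^d\) with
common density \(\rho\).  For an even potential \(g\), put
\[
 g_\rho^\circ(x,y):=g(x-y)-(g*\rho)(x)-(g*\rho)(y)+\int_{\R^d}(g*\rho)\rho.
\]
In the normalization of \cite{WZ}, the modulated energy and its partition
function at inverse temperature \(\beta\ge0\) are
\[
 \cU_{N,\rho}(g):=\frac1{N-1}\sum_{1\le i<j\le N}g_\rho^\circ(X_i,X_j),
 \qquad
 \cZ_{N,\rho}(\beta;g):=\E e^{-\beta\cU_{N,\rho}(g)}.
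\]
We consider the potentials \(g=g_{d,s}^{(m)}\) given by
\[
 g_{d,0}^{(0)}(x)=-\frac{2(4\pi)^{-d/2}}{\Gamma(d/2)}\log\abs x,
 \qquad
 \widehat{g_{d,s}^{(m)}}(\xi)=(m^2+\abs\xi^2)^{-(d-s)/2}\quad(s>0),
\]
where \(\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x\).  For \(s>0\), this is
the Riesz kernel if \(m=0\) and the Bessel--Riesz kernel if \(m>0\).  The
choices \((d,s,m)=(2,0,0)\) and \((3,1,0)\) give the Coulomb potentials.
Write \(\jap x:=(1+\abs x^2)^{1/2}\).

\begin{assumption}\label{ass:main}
The parameters satisfy \(d\ge1\), \(0\le s<d/2\), and \(m\ge0\), and \(\rho\)
is a bounded probability density on \(\R^d\).  If \(s=0\), then \(m=0\) and
there is \(\gamma\in(0,1]\) with
\begin{equation}\label{eq:moment}
 \int_{\R^d}\jap x^\gamma\rho(x)\dd x<\infty.
\end{equation}
\end{assumption}

The hypothesis of \cite{WZ} is the same, except that \eqref{eq:moment} is
replaced there by the stronger requirement
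\(\int e^{a\abs x^q}\rho(x)\dd x<\infty\) for some \(a,q>0\).

\subsection{The uniform estimate}

The following statement contains \cite[Theorem~1.1]{WZ}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:main}, there is a constant \(C<\infty\) such that,
for all \(N\ge2\),
\begin{equation}\label{eq:main}
 0\le\log\cZ_{N,\rho}(\beta;g_{d,s}^{(m)})\le C
 \begin{cases}
  \beta^2,&0\le\beta\le1,\\
  \beta\log(2+\beta),&\beta\ge1,\ s=0,\\
  \beta^{d/(d-s)},&\beta\ge1,\ 0<s<d/2.
 \end{cases}
\end{equation}
In particular,
\(1\le\sup_{N\ge2}\cZ_{N,\rho}(\beta;g_{d,s}^{(m)})<\infty\) for every
\(\beta\ge0\).  The constant depends only on \(d\), \(s\),
\(\norm\rho_\infty\), and, when \(s=0\), on \(\gamma\) and the integral in
\eqref{eq:moment}.
\end{theorem}

The three orders in \eqref{eq:main} cannot be improved in general; see
\cite[Section~1.3]{WZ}, where the theorem is also used to identify the limit
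of \(\cZ_{N,\rho}\) as \(N\to\infty\).

Our proof has a general part and a part that depends on the kernel.  The
general part, Theorem~\ref{thm:general}, states that a centered positive
semidefinite kernel \(K\ge-b\) satisfies
\begin{equation}\label{eq:intro-general}
 \log\E\exp\Bigl(-\frac\beta{N-1}\sum_{i<j}K(X_i,X_j)\Bigr)
 \le\frac{\beta^2}2e^{2\beta b}\norm K_{L^2}^2
 \qquad\text{for all }\beta\ge0.
\end{equation}
The reason is as follows.  The \(\beta\)-derivative of the left-hand side is
\(-N/2\) times the Gibbs average of \(K(X_1,X_2)\).  Once the other particles
are frozen, \(X_1\) and \(X_2\) feel \emph{the same} external field.  Without
their direct interaction they would be independent and identically
distributed, and the average of \(K(X_1,X_2)\) would be nonnegative, whatever
the field.  A negative contribution can therefore come only from the direct
interaction, whose strength is \(\beta/(N-1)\).  This cancels the factor
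\(N\).

The second part replaces the factor \(e^{2\beta b}\) by the sharp growth in
\(\beta\).  Up to one-body terms, each potential is a sum of bounded positive
semidefinite kernels of decreasing range.  We bound the first terms
pointwise and apply \eqref{eq:intro-general} to the tail, cutting the sum
where \(\beta b\) becomes of order one.  A single computation then gives all
three lines of \eqref{eq:main}.

\subsection{Related works}

Uniform bounds go back to Ben Arous and Brunaud \cite{BB} for continuous
interactions and to Jabin and Wang \cite{JW} for small bounded ones.  The
logarithmic singularity was treated by Grotto and Romito \cite{GR} on
\(\mathbb T^2\), and by Delgadino and Gvalani \cite{DG} for bounded reference
densities, through Nelson's argument and combinatorial moment estimates.
Duerinckx and Jabin \cite[Theorem~2.1]{DJ} reached square-integrable
potentials at high temperature by a Mayer expansion and the Penrose tree-graph
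identity.

Two works cover the whole range \(0\le s<d/2\) at all temperatures.  Wang and
Zhao \cite{WZ} extend the expansion of \cite{DJ}, with estimates for trees and
for graphs with one cycle, and apply it to the short-range part of a heat
kernel decomposition.  Independently, Delgadino, Gvalani, and Rosenzweig
\cite[Theorem~2.2]{DGR} combine positive definite truncations, a layer-cake
estimate, and exponential inequalities for canonical \(U\)-statistics.  With a
slightly different centering, they obtain boundedness in the logarithmic case
under a finite-energy condition alone.  We do not reprove that version.

Here the expansion and the \(U\)-statistic inequalities are replaced by
Theorem~\ref{thm:general}.  We have not found in the literature its use of
positivity for the conditional law of a pair.  The other ingredients are
known.  Freezing all but a few particles and comparing partition functions by
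Jensen's inequality is a standard step in mean-field theory; see, for
instance, \cite{MS}.  Lemma~\ref{lem:onsager} is Onsager's argument \cite{On}.
The splitting at a \(\beta\)-dependent scale is taken from \cite{WZ}, with
precedents in \cite{GR,DG}, and for \(s>0\) our decomposition is the heat
kernel decomposition of \cite{WZ} cut into intervals.  For \(s=0\) we use the
chordal distance, as in the compactification of Coulomb gases \cite{Ha},
together with a positive power series in the manner of Schoenberg \cite{Sc}.
This makes the long-range part bounded, so that the logarithmic and Riesz
cases can be concluded together.  No result of these works is assumed below.

\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation and records the elementary properties
of centering.  Section~\ref{sec:estimates} proves \eqref{eq:intro-general},
decomposes the potentials, and deduces Theorem~\ref{thm:main}.

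\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write \(\rho\) also for the measure \(\rho(x)\dd x\).  Kernels are real,
measurable, and symmetric, and \(\norm\cdot_2\) is the \(L^2\) norm for the
product of two copies of the reference measure.  Relations involving unbounded
kernels hold almost everywhere.  The letter \(C\) stands for constants with
the dependence allowed in Theorem~\ref{thm:main}.

A bounded Borel kernel \(k\) on \(\R^d\) is called \emph{positive
semidefinite} if \(\iint k\dd\nu\dd\nu\ge0\) for every finite signed measure
\(\nu\).  Two examples will be used.  The Gaussian \(e^{-t\abs{x-y}^2}\) is
positive semidefinite because its Fourier transform is positive.  For a
bounded continuous map \(\Phi:\R^d\to\R^\ell\), so is
\((\Phi(x)\cdot\Phi(y))^n\), whose double integral equals
\(\abs{\int\Phi^{\otimes n}\dd\nu}^2\).

\subsection{Centering and positivity}

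For a kernel \(k\in L^2(\rho^{\otimes2})\), let
\[
 \bar k(x):=\int k(x,y)\dd\rho(y),
 \qquad
 k^\circ(x,y):=k(x,y)-\bar k(x)-\bar k(y)+\int\bar k\dd\rho,
\]
and set \(\cU_{N,\rho}(k):=(N-1)^{-1}\sum_{i<j}k^\circ(X_i,X_j)\).  For
\(k(x,y)=g(x-y)\) we recover \(g_\rho^\circ\) and \(\cU_{N,\rho}(g)\).  The
map \(k\mapsto k^\circ\) is the orthogonal projection onto the kernels with
mean zero in each variable, and it annihilates \(u(x)+u(y)\).  Thus
\(\norm{k^\circ}_2\le\norm k_2\).  Directly from the definition,
\begin{equation}\label{eq:centered-lower}
 k^\circ\ge-2\sup\bar k\qquad\text{if }k\ge0,
\end{equation}
and, for bounded \(f\) and \(f_0:=f-\int f\dd\rho\),
\begin{equation}\label{eq:centered-form}
 \iint k^\circ(x,y)f(x)f(y)\dd\rho(x)\dd\rho(y)
 =\iint k(x,y)f_0(x)f_0(y)\dd\rho(x)\dd\rho(y).
\end{equation}

\begin{lemma}\label{lem:onsager}
If \(h\) is positive semidefinite and \(0\le h\le a\), then
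\(\cU_{N,\rho}(h)\ge-2a\).
\end{lemma}

\begin{proof}
Take \(\nu=\sum_i\delta_{X_i}-N\rho\).  Since \(h^\circ(x,x)\le2a\),
\[
 0\le\iint h\dd\nu\dd\nu=\sum_{i,j=1}^Nh^\circ(X_i,X_j)
 \le2(N-1)\,\cU_{N,\rho}(h)+2aN.
\]
The claim follows from \(N\le2(N-1)\).
\end{proof}

\section{Uniform partition-function estimates}\label{sec:estimates}

\subsection{General exponential estimate}

In this subsection, \((E,\mu)\) is any probability space and
\(X_1,\ldots,X_N\) are independent with law \(\mu\).

\begin{theorem}\label{thm:general}
Let \(b\ge0\), and let \(K\in L^2(\mu^{\otimes2})\) be a symmetric kernel
such that \(K\ge-b\),
\begin{equation}\label{eq:cancellation}
 \int K(x,y)\dd\mu(y)=0\qquad\text{for \(\mu\)-a.e. }x,
\end{equation}
and
\begin{equation}\label{eq:positivity}
 \iint K(x,y)f(x)f(y)\dd\mu(x)\dd\mu(y)\ge0
 \qquad\text{for all }f\in L^\infty(\mu).
\end{equation}
Set \(U:=(N-1)^{-1}\sum_{i<j}K(X_i,X_j)\).  Then, for all \(N\ge2\) and
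\(\beta\ge0\),
\[
 \log\E e^{-\beta U}\le\frac{\beta^2}2e^{2\beta b}\norm K_2^2.
\]
\end{theorem}

\begin{proof}
Let \(Z(t):=\E e^{-tU}\).  As \(U\) is integrable and bounded below, \(Z\) is
continuously differentiable on \([0,\infty)\).  By exchangeability,
\begin{equation}\label{eq:derivative}
 Z'(t)=-\frac N2\,\E\bigl[K(X_1,X_2)e^{-tU}\bigr].
\end{equation}
Put \(\varepsilon:=t/(N-1)\) and separate the first two particles:
\[
 e^{-tU}=e^{-\varepsilon K(X_1,X_2)}f(X_1)f(X_2)\,W,
\]
where
\[
 f(x):=\exp\Bigl(-\varepsilon\sum_{j=3}^NK(x,X_j)\Bigr),
 \qquad
 W:=\exp\Bigl(-\varepsilon\sum_{3\le i<j\le N}K(X_i,X_j)\Bigr).
\]
Empty sums are zero.  The function \(f\) and the number \(W\) are determined
by \(X_3,\ldots,X_N\), and \(0\le f\le e^{(N-2)\varepsilon b}\).

Fix \(X_3,\ldots,X_N\) and write \(\dd\nu=f\dd\mu\).  By the mean value
theorem, \(v(1-e^{-\varepsilon v})\le\varepsilon e^{\varepsilon b}v^2\) for
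\(v\ge-b\).  Together with \eqref{eq:positivity}, this gives
\begin{equation}\label{eq:key}
\begin{aligned}
 -\iint Ke^{-\varepsilon K}\dd\nu\dd\nu
 &=-\iint K\dd\nu\dd\nu+\iint K(1-e^{-\varepsilon K})\dd\nu\dd\nu\\
 &\le\varepsilon e^{\varepsilon b}\iint K^2\dd\nu\dd\nu
 \le\varepsilon e^{2tb}\norm K_2^2,
\end{aligned}
\end{equation}
where the last step uses \((2N-3)\varepsilon\le2t\).  Multiply
\eqref{eq:key} by \(NW/2\) and average over \(X_3,\ldots,X_N\).  By
\eqref{eq:derivative} and \(N\varepsilon/2\le t\),
\[
 Z'(t)\le te^{2tb}\norm K_2^2\,\E W.
\]
Finally, \eqref{eq:cancellation} shows that
\(\E[-tU\mid X_3,\ldots,X_N]=\log W\), so \(\E W\le Z(t)\) by the conditional
Jensen inequality.  Hence \((\log Z)'(t)\le te^{2tb}\norm K_2^2\), and it
remains to integrate over \([0,\beta]\), using \(Z(0)=1\).
\end{proof}

\begin{remark}
Duerinckx and Jabin \cite[Remark~1.2]{DJ} asked whether the partition function
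is bounded in \(N\) at every temperature for all centered even potentials
\(w\in L^2(\mathbb T^d)\) with \(\widehat w\ge0\).  Under their standing
assumption that \(w\) is bounded below, Theorem~\ref{thm:general} with
\(K(x,y)=w(x-y)\) shows that it is.  On the other hand, our argument depends
on \eqref{eq:positivity}.  It does not reprove the high-temperature estimate
for indefinite kernels in \cite[Theorem~3.1]{WZ}, which is also applied there
to commutators and is not needed for Theorem~\ref{thm:main}.
\end{remark}

\subsection{Decomposition of the potential}

From now on Assumption~\ref{ass:main} is in force and \(g=g_{d,s}^{(m)}\).
Set
\[
 \alpha:=\begin{cases}d/2,&s>0,\\ \gamma/8,&s=0,\end{cases}
 \qquad
 c:=\frac{2^s(4\pi)^{-d/2}}{\Gamma((d-s)/2)}.
\]
In both cases \(\alpha>s\).

\begin{lemma}\label{lem:decomposition}
There are a function \(u\in L^2(\rho)\) and positive semidefinite kernels
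\(k_n\), \(n\ge1\), such that
\begin{equation}\label{eq:decomposition}
 g(x-y)=u(x)+u(y)+\sum_{n\ge1}k_n(x,y),\qquad x\ne y,
\end{equation}
and
\begin{equation}\label{eq:scales}
 0\le k_n\le Cn^{s/2-1},\qquad \bar k_n\le Cn^{s/2-1-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case \(s>0\).}  The gamma integral reads
\[
 (m^2+\abs\xi^2)^{-(d-s)/2}
 =\frac1{\Gamma((d-s)/2)}\int_0^\infty
 v^{(d-s)/2-1}e^{-vm^2}e^{-v\abs\xi^2}\dd v.
\]
Since \(e^{-v\abs\xi^2}\) is the Fourier transform of
\((4\pi v)^{-d/2}e^{-\abs x^2/(4v)}\), the substitution \(v=1/(4t)\) gives
\eqref{eq:decomposition} with \(u=0\) and
\[
 k_n(x,y):=c\int_{n-1}^nt^{s/2-1}e^{-m^2/(4t)}e^{-t\abs{x-y}^2}\dd t.
\]
These kernels are positive mixtures of Gaussians, hence nonnegative and
positive semidefinite.  For \(n=1\), both bounds in \eqref{eq:scales} follow
from \(k_1\le2c/s\).  For \(n\ge2\), they follow from \(n/2\le t\le n\) and
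\(\int e^{-t\abs{x-y}^2}\dd\rho(y)\le\norm\rho_\infty(\pi/t)^{d/2}\).

\smallskip
\emph{The case \(s=0\).}  Define the chordal distance \(D\) and a map
\(\Phi:\R^d\to\R^{d+2}\) by
\[
 D(x,y):=\frac{\abs{x-y}}{\jap x\jap y},
 \qquad
 \Phi(x):=\frac{(1,\sqrt2\,x,\abs x^2)}{\jap x^2}.
\]
Then
\[
 1-D(x,y)^2=\frac{1+2x\cdot y+\abs x^2\abs y^2}{\jap x^2\jap y^2}
 =\Phi(x)\cdot\Phi(y)\in[0,1].
\]
The kernels \(k_n:=(c/n)(1-D^2)^n\) are therefore positive semidefinite, with
\(0\le k_n\le c/n\), and they sum to \(-c\log D^2\).  As
\(g(x)=-c\log\abs x^2\), we obtain \eqref{eq:decomposition} with
\(u(x)=-2c\log\jap x\), which belongs to \(L^2(\rho)\) by \eqref{eq:moment}.

To estimate \(\bar k_n\), note that
\((1-D^2)^n\le e^{-nD^2}\le n^{-\alpha}D^{-2\alpha}\), because
\(0<\alpha\le1\).  From \(\jap x\le\jap y+\abs{x-y}\) we get
\(D^{-1}\le\jap y^2(1+\abs{x-y}^{-1})\).  Using \(8\alpha=\gamma\le1\), we
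find
\[
 D(x,y)^{-2\alpha}
 \le\jap y^{8\alpha}+\bigl(1+\abs{x-y}^{-1}\bigr)^{4\alpha}
 \le\jap y^\gamma+1+\abs{x-y}^{-1/2}.
\]
The integral of the right-hand side against \(\dd\rho(y)\) is bounded
uniformly in \(x\), by \eqref{eq:moment} and \(\rho\in L^\infty\).  Hence
\(\bar k_n\le Cn^{-1-\alpha}\).
\end{proof}

\subsection{Proof of the uniform estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying the two bounds in \eqref{eq:scales} gives
\(\norm{k_n}_2\le Cn^{-1-(\alpha-s)/2}\).  Since \(\alpha>s\), the series in
\eqref{eq:decomposition} converges in \(L^2(\rho^{\otimes2})\).  In
particular, \(\cU_{N,\rho}(g)\) is well defined and has mean zero, and the
lower bound in \eqref{eq:main} is Jensen's inequality.

For the upper bound, set
\[
 p:=\alpha-\frac s2>0,\qquad M:=\lfloor\beta^{1/p}\rfloor,\qquad
 h:=\sum_{1\le n\le M}k_n,\qquad r:=\sum_{n>M}k_n.
\]
Centering removes \(u\), so
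\(\cU_{N,\rho}(g)=\cU_{N,\rho}(h)+\cU_{N,\rho}(r)\).  Summing the bounds on
\(\bar k_n\) and \(\norm{k_n}_2\) over \(n>M\), we obtain
\[
 \bar r\le C(M+1)^{-p},\qquad
 \norm{r^\circ}_2^2\le\norm r_2^2\le C(M+1)^{s-\alpha}.
\]
The kernel \(K=r^\circ\) satisfies \eqref{eq:cancellation}.  It satisfies
\eqref{eq:positivity} by \eqref{eq:centered-form}, because \(r\) is an \(L^2\)
limit of positive semidefinite kernels.  By \eqref{eq:centered-lower}, we have
\(K\ge-b\) with \(b=C(M+1)^{-p}\), and \(\beta b\le C\) by the choice of
\(M\).  Lemma~\ref{lem:onsager} for \(h\) and Theorem~\ref{thm:general} for
\(K\) now give
\begin{equation}\label{eq:final}
 \log\cZ_{N,\rho}(\beta;g)
 \le C\beta\sum_{1\le n\le M}n^{s/2-1}+C\beta^2(M+1)^{s-\alpha}.
\end{equation}

If \(\beta\le1\), the sum is empty unless \(\beta=1\), when it equals \(1\).
Thus the right-hand side of \eqref{eq:final} is at most \(C\beta^2\).

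If \(\beta\ge1\), then \(1\le M\le\beta^{1/p}<M+1\), and the last term in
\eqref{eq:final} is at most
\(C\beta^{2-(\alpha-s)/p}=C\beta^{\alpha/p}\).  For \(s=0\), we have
\(\alpha/p=1\), and the first term is at most
\(C\beta(1+\log M)\le C\beta\log(2+\beta)\).  For \(s>0\), we have
\(\alpha/p=d/(d-s)\), and the first term is at most
\(C\beta M^{s/2}\le C\beta^{\alpha/p}\).  This proves \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
G.~Ben Arous and M.~Brunaud.
M\'ethode de Laplace: \'etude variationnelle des fluctuations de diffusions de
type ``champ moyen''.
\emph{Stochastics Stochastics Rep.}, 31:79--144, 1990.

\bibitem{DG}
M.~G. Delgadino and R.~S. Gvalani.
Sharp mean-field estimates for the repulsive log gas in any dimension.
arXiv:2506.22083, 2025.

\bibitem{DGR}
M.~G. Delgadino, R.~Gvalani, and M.~Rosenzweig.
Sharp mean-field estimates for diffusive log/Riesz gases in the
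Hilbert--Schmidt regime.
arXiv:2609.02743, 2026.

\bibitem{DJ}
M.~Duerinckx and P.-E. Jabin.
Singular mean-field limits for fluctuations around equilibrium.
arXiv:2605.28979, 2026.

\bibitem{GR}
F.~Grotto and M.~Romito.
A central limit theorem for Gibbsian invariant measures of 2D Euler equations.
\emph{Comm. Math. Phys.}, 376:2197--2228, 2020.

\bibitem{Ha}
A.~Hardy.
A note on large deviations for 2D Coulomb gas with weakly confining potential.
arXiv:1202.2809, 2012.

\bibitem{JW}
P.-E. Jabin and Z.~Wang.
Quantitative estimates of propagation of chaos for stochastic systems with
\(W^{-1,\infty}\) kernels.
\emph{Invent. Math.}, 214:523--591, 2018.

\bibitem{MS}
J.~Messer and H.~Spohn.
Statistical mechanics of the isothermal Lane--Emden equation.
\emph{J. Stat. Phys.}, 29:561--578, 1982.

\bibitem{On}
L.~Onsager.
Electrostatic interaction of molecules.
\emph{J. Phys. Chem.}, 43:189--196, 1939.

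\bibitem{Sc}
I.~J. Schoenberg.
Positive definite functions on spheres.
\emph{Duke Math. J.}, 9:96--108, 1942.

\bibitem{WZ}
Z.~Wang and X.~Zhao.
Uniform partition-function estimates for Coulomb modulated energy at all
positive temperatures.
arXiv:2609.00867, 2026.

\end{thebibliography}

\end{document}
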